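# One test function: a short proof of convergence to quasi-stationarity under a Poincaré inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oçafrain proved that a Poincaré inequality forces the conditioned laws of an absorbed Markov process to converge exponentially fast in weighted total variation. We deduce this theorem from the usual variance decay by one application of the Cauchy–Schwarz inequality to one test function. The survival probability is never estimated. The proof gives smaller constants and an explicit waiting time that does not depend on the weight. We also prove the variance decay itself and, in a separate section, the two diffusion theorems announced in the introduction of Oçafrain's paper.

## 1. The theorem

Let $X$ be a Markov process on a metric space $E$, absorbed at time $\tau$, with $\mathbb P_x(\tau>t)>0$ for all $x,t$. Put
$$P_tf(x)=\mathbb E_x[f(X_t);\tau>t].$$
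As usual, $P_tf(x)$ is jointly measurable in $(t,x)$. No path regularity is needed. The generator $\mathcal Lf=\lim_{t\downarrow0}(P_tf-f)/t$ is defined whenever this limit exists at every point. For an initial law $\mu$, the conditioned law is
$$\mu_t(f)=\mathbb E_\mu[f(X_t)\mid\tau>t]=\frac{\mu(P_tf)}{\mu(P_t1)}.$$

The hypotheses are those of [O, Theorem 3], with $\kappa=1/C_P$.

**(P1)** There are $\lambda>0$, a probability measure $\alpha$ and a function $\eta>0$ such that $\alpha(\eta)=1$ and, for all $t\ge0$,
$$\alpha P_t=e^{-\lambda t}\alpha,\qquad P_t\eta=e^{-\lambda t}\eta .$$

**(P2)** There is $\kappa>0$ such that the probability measure $\beta=\eta\,\alpha$ satisfies
$$\kappa\operatorname{Var}_\beta(f)\le-\int f\,(\mathcal L+\lambda)(f\eta)\,d\alpha$$
whenever the right side is well defined.

**(P3)** The function $\psi\ge1$ satisfies $\alpha(\psi)<\infty$ and $\alpha(\psi^2/\eta)<\infty$.

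Write $\eta\circ\mu=\eta\mu/\mu(\eta)$ and
$$h=\frac{d(\eta\circ\mu)}{d\beta},\qquad \chi=\chi_2(\eta\circ\mu\mid\beta)=\|h-1\|_{L^2(\beta)},\qquad K=\alpha(1/\eta)^{1/2}.$$
If $h$ does not exist, set $\chi=\infty$. There is nothing to prove when $\chi=\infty$.

**Theorem 1.** *Assume (P1)–(P3) and $\chi<\infty$. For all $t\ge t_\mu:=\kappa^{-1}\log^+(2K\chi)$,*
$$\sup_{|f|\le\psi}|\mu_t(f)-\alpha(f)|\le\big(2+2\alpha(\psi)\big)\,\alpha(\psi^2/\eta)^{1/2}\,\chi\,e^{-\kappa t}.\tag{1}$$
*Moreover, for all $t\ge0$,*
$$\|\mu_t-\alpha\|_{TV}:=\sup_{|f|\le1}|\mu_t(f)-\alpha(f)|\le 2K\chi\,e^{-\kappa t}.\tag{2}$$

When $\psi=1+d(\cdot,x_0)$, Kantorovich duality shows that (1) also bounds the Wasserstein distance $\mathcal W_1(\mu_t,\alpha)$.

### Previous results

Diaconis and Miclo [DM] obtained convergence rates from a Poincaré inequality for the Doob transform of a finite chain. Their constants involve $\max\eta/\min\eta$. Wang, Kolb, Roberts and Steinsaltz [WKRS] used the spectral gap for reversible diffusions with soft killing. Weighted total variation bounds under different hypotheses, of Lyapunov and minorization type, are proved in [CV] and [DHJ].

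Inequality (1) is the main result of Oçafrain [O, §2.1, Theorem 3]. There the factor $2+2\alpha(\psi)$ is $a+b\,\alpha(\psi)$, with $a\approx20.5$ and $b\approx19.5$. His is the only proof I know in this generality. It has four steps:

1. Quote the $\chi_2$-decay of the Doob transform.
2. Write $\mu_t(f)$ as a ratio, and estimate its numerator and denominator.
3. Bound the ratio from above and below, under a smallness assumption on $\mu$.
4. Remove that assumption by proving an intertwining lemma and restarting the conditioned flow.

### What is new

Steps 2–4 are replaced by the inequality
$$\boxed{\;|\mu_t(f)-\alpha(f)|\le\chi\,e^{-\kappa t}\,\|f-\mu_t(f)\|_{L^2(\alpha/\eta)}\;}\tag{3}$$
and the triangle inequality. Inequality (3) holds for all $t\ge0$ and all bounded $f$, with no smallness assumption. Its proof is one display. The point is that the function $f-\mu_t(f)$ has integral zero against $\mu P_t$, whatever the mass of that measure.

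Centring a test function is a familiar device for normalized Feynman–Kac measures [D], and [DM] uses medians to handle normalizing constants. Centring at the limit $\alpha(f)$ leaves a denominator to estimate. Centring at the unknown value $\mu_t(f)$ does not.

The decay in Step 1 is classical [BGL, Theorem 4.2.5]. We prove it too, directly from (P2), so Section 2 uses only basic integration theory.

## 2. Proof of Theorem 1

Put
$$S_t=e^{\lambda t}P_t,\qquad \langle u,v\rangle=\alpha(uv/\eta),\qquad \|u\|^2=\langle u,u\rangle .$$
Then $\alpha S_t=\alpha$ and $S_t\eta=\eta$. By (P3), $K=\|1\|\le\|\psi\|<\infty$, so bounded functions have finite norm. The variance decay, proved in §2.2, reads
$$\|S_tg-\alpha(g)\eta\|\le e^{-\kappa t}\|g\|\qquad(g\text{ bounded},\ t\ge0).\tag{4}$$

### 2.1. The argument

By the definition of $h$,
$$\mu=\mu(\eta)\,h\,\alpha,\qquad \alpha\big((h-1)\eta\big)=0,\qquad \alpha\big((h-1)^2\eta\big)=\chi^2 .$$
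Fix $t$ and a bounded $f$, and take $g=f-\mu_t(f)$. Then $\mu(S_tg)=0$, that is, $\alpha(hS_tg)=0$. Hence
$$\mu_t(f)-\alpha(f)=-\alpha(S_tg)=\alpha\big((h-1)S_tg\big)=\alpha\Big((h-1)\big(S_tg-\alpha(g)\eta\big)\Big).$$
Cauchy–Schwarz and (4) give (3). If $|f|\le1$, then $\|g\|\le2K$, which gives (2).

Now let $f$ be bounded with $|f|\le\psi$, and put $\delta=|\mu_t(f)-\alpha(f)|$. Since $|g|\le\psi+\alpha(\psi)+\delta$, inequality (3) gives
$$\delta\le\chi e^{-\kappa t}\big(\|\psi\|+K\alpha(\psi)+K\delta\big).$$
For $t\ge t_\mu$ we have $K\chi e^{-\kappa t}\le\frac12$, so the last term can be moved to the left. As $K\le\|\psi\|$, this is (1) for bounded $f$.

Taking $f=\psi\wedge n$ shows that $\mu_t(\psi)<\infty$. Dominated convergence then extends (1) to all $|f|\le\psi$. ∎

### 2.2. The variance decay (4)

This is the usual Gronwall argument. We average in time only to enter the domain of the pointwise generator.

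Cauchy–Schwarz gives $(S_tu)^2\le\eta\,S_t(u^2/\eta)$. Integrating against $\alpha/\eta$ shows that $S_t$ is a contraction for $\|\cdot\|$. Also,
$$\|u-\alpha(u)\eta\|^2=\|u\|^2-\alpha(u)^2=\operatorname{Var}_\beta(u/\eta).\tag{5}$$
This settles $t=0$.

Let $\rho$ be a smooth probability density supported in $(0,r)$, and put
$$u_s=\int_0^\infty\rho(v-s)\,S_vg\,dv .$$
For each $x$, the map $s\mapsto u_s(x)$ is $C^1$. Both $u_s$ and $\partial_su_s$ are bounded on $E$, locally uniformly in $s$. By Fubini's theorem, $\alpha(u_s)=\alpha(g)$ and $S_au_s=u_{s+a}$. Therefore $(\mathcal L+\lambda)u_s=\partial_su_s$ at every point.

Let $N(s)=\|u_s-\alpha(g)\eta\|^2$. By (5), and by (P2) applied to $u_s/\eta$,
$$N'(s)=2\langle u_s,(\mathcal L+\lambda)u_s\rangle\le-2\kappa N(s).$$
Thus
$$\|u_t-\alpha(g)\eta\|\le e^{-\kappa t}\|u_0\|\le e^{-\kappa t}\|g\|.$$

It remains to check that $u_t\to S_tg$ as $r\to0$, for $t>0$. The function $u_t$ is an average of $S_{t+a}g$ over $0<a<r$. By contraction,
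$$\|S_{t+a}g-S_tg\|^2\le\frac1t\int_E\int_0^t|S_{s+a}g(x)-S_sg(x)|^2\,ds\,\frac{\alpha(dx)}{\eta(x)}.$$
For $a\le1$ the inner integral is uniformly bounded. It tends to $0$ with $a$, by continuity of translations in $L^2(ds)$. Since $\alpha/\eta$ is a finite measure, dominated convergence gives (4). ∎

The proof of the main theorem is now complete.

## 3. Supplement: the two diffusion theorems

The introduction of [O] announces two applications. Their proofs there invoke the Bakry–Émery theorem, the criteria of [CV] and a comparison theorem for diffusions. None of these is needed below. Since §2.1 uses only (P1), (P3) and (4), it suffices to check those three statements.

### 3.1. The curvature criterion

Let $D\subset\mathbb R^d$ be a connected open set. Let $V\in C^2(D)\cap C(\overline D)$, and assume that $\gamma=e^{-V}dx$ is finite on $D$. Let $X$ solve
$$dX_t=\sqrt2\,dB_t-\nabla V(X_t)\,dt,$$
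killed when it leaves $D$.

**Theorem 2** ([O, Theorems 1 and 4]). *Let $\eta\in C^2(D)\cap C(\overline D)$ be positive on $D$ and zero on $\partial D$, with $\gamma(\eta^2)<\infty$. Put $W=V-2\log\eta$. Suppose that, for some $\lambda,\kappa>0$,*
$$\Delta\eta-\nabla V\cdot\nabla\eta=-\lambda\eta,\qquad \operatorname{Hess}W\ge\kappa\,\mathrm{Id}.$$
*Then $\alpha=\eta\circ\gamma$ is quasi-stationary. Normalize $\eta$ by $\alpha(\eta)=1$. Then (2) holds, and (1) holds for every $\psi\ge1$ with $\gamma(\psi^2)<\infty$. The constants are*
$$K^2=\frac{\gamma(D)\gamma(\eta^2)}{\gamma(\eta)^2},\qquad \alpha(\psi^2/\eta)=\frac{\gamma(\psi^2)\gamma(\eta^2)}{\gamma(\eta)^2}.$$

Connectedness is implicit in the word "domain" in [O]. It cannot be dropped, as shown by $D=(0,\pi)\cup(2\pi,3\pi)$, $V=0$, $\eta=|\sin x|$.

The last step of the proof is the known passage from a contracting coupling to a spectral gap; see [RW] and [HSV, Proposition 2.8].

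*Proof.* Cauchy–Schwarz gives $\gamma(\eta)<\infty$ and $\alpha(\psi)<\infty$. The normalization means $\gamma(\eta^2)=\gamma(\eta)$, which gives the stated constants and (P3).

*Convexity.* The set $G=\{(x,y):[x,y]\subset D\}$ is nonempty and open. For $(x,y)\in G$, the function $W$ is convex on $[x,y]$, so
$$e^{-W}\ge\min\big(e^{-W(x)},e^{-W(y)}\big)\quad\text{on }[x,y].$$
The function $e^{-W}=\eta^2e^{-V}$ is continuous on $\overline D$ and vanishes on $\partial D$. Passing to the limit in the display shows that $G$ is closed in $D\times D$. By connectedness, $D$ is convex. Hence
$$(\nabla W(x)-\nabla W(y))\cdot(x-y)\ge\kappa|x-y|^2\qquad(x,y\in D).\tag{6}$$
In particular, $\beta\propto e^{-W}dx$ has Gaussian tails, and $W$ attains its minimum at some $y_0\in D$.

*Proof of (P1).* For $U\in C^2(D)$ put $q_U=e^{U/2}\Delta e^{-U/2}$, and let $Z_t=x+\sqrt2B_t$. Apply Girsanov's and Itô's formulas on relatively compact subdomains increasing to $D$. They show that the killed diffusion with drift $-\nabla U$ has semigroup
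$$P^U_tf(x)=e^{U(x)/2}\,\mathbb E\Big[(e^{-U/2}f)(Z_t)\,e^{-\int_0^tq_U(Z_s)ds};\ Z_{[0,t]}\subset D\Big],\qquad f\ge0.$$
By time reversal of Brownian motion, $P_t^U$ is symmetric with respect to $e^{-U}dx$. The equation for $\eta$ says that $q_W=q_V-\lambda$. Therefore
$$Q_tf:=P^W_tf=S_t(\eta f)/\eta .$$

Let $Y$ be the diffusion with generator $A=\Delta-\nabla W\cdot\nabla$. Direct computation gives $A(1/\eta)=\lambda/\eta$, and (6) gives $A|y-y_0|^2\le2d$. So
$$\Phi(y)=1/\eta(y)+|y-y_0|^2+2d/\lambda$$
satisfies $A\Phi\le\lambda\Phi$. Its sublevel sets are compact in $D$. By optional stopping, the probability that $\Phi(Y)$ reaches $n$ by time $t$ is at most $e^{\lambda t}\Phi(x)/n$, where $x=Y_0$. Thus $Y$ never leaves $D$.

It follows that $Q_t1=1$, that is, $S_t\eta=\eta$. By symmetry, $\gamma(\eta S_tf)=\gamma(\eta f)$. This proves (P1).

*Proof of (4).* Run $Y^x$ and $Y^y$ with the same Brownian motion. By (6),
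$$|Y^x_t-Y^y_t|\le e^{-\kappa t}|x-y|.$$
Write $\|\cdot\|_\beta$ for the norm of $L^2(\beta)$. Let $f$ be bounded and Lipschitz, with $\beta(f)=0$ and $\|f\|_\beta=1$. Since $\beta$ has a second moment, there is $C_f<\infty$ such that, for all $t$,
$$\|Q_tf\|_\beta^2=\tfrac12\iint\big(Q_tf(x)-Q_tf(y)\big)^2\beta(dx)\beta(dy)\le C_f^2\,e^{-2\kappa t}.$$
By symmetry, $\|Q_tf\|_\beta^2=\beta(fQ_{2t}f)\le\|Q_{2t}f\|_\beta$. Iterating,
$$\|Q_tf\|_\beta\le\|Q_{2^nt}f\|_\beta^{2^{-n}}\le C_f^{2^{-n}}e^{-\kappa t}\longrightarrow e^{-\kappa t}.$$
By density, $\|Q_tf\|_\beta\le e^{-\kappa t}\|f\|_\beta$ for all centred $f\in L^2(\beta)$. Taking $f=g/\eta-\alpha(g)$ and using (5) gives (4). Now apply §2.1. ∎

### 3.2. Product potentials on the orthant

As in [O], $\mathcal W_1$ refers here to the $\ell^1$ distance.

**Theorem 3** ([O, Theorem 2]). *Let $D=(0,\infty)^d$ and $V(x)=\sum_iV_i(x_i)$, with $V_i\in C^2[0,\infty)$ and $V_i''\ge\kappa>0$. Then Theorem 2 applies with a product function $\eta(x)=\prod_i\eta_i(x_i)$, so that $\alpha=\bigotimes_i\alpha_i$. There is $C_V<\infty$ such that, for every $\mu$ and all large $t$,*
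$$\mathcal W_1(\mu_t,\alpha)\le C_V\,\chi\,e^{-\kappa t}.$$
*If $\mu=\bigotimes_i\mu^i$, then for all large $t$,*
$$\mathcal W_1(\mu_t,\alpha)\le\Big(\max_iC_{V_i}\Big)\,e^{-\kappa t}\sum_i\chi_2(\eta_i\circ\mu^i\mid\eta_i\circ\alpha_i).$$

The last constant is dimension-free in the same sense as in [O]: it is the largest of the one-dimensional constants.

*Proof.* First let $d=1$.

*Existence of $\eta$.* Let $H$ be the completion of $C_c^\infty(0,\infty)$ for the norm $\gamma(u^2+u'^2)^{1/2}$. For $u\in C_c^\infty(0,\infty)$, integration by parts gives
$$\gamma\big((V'(0)+\kappa x)u^2\big)\le\gamma(V'u^2)=2\gamma(uu')\le\gamma(u^2+u'^2).$$
This tail bound and the Arzelà–Ascoli theorem show that $H$ embeds compactly in $L^2(\gamma)$. So $\gamma(u'^2)$ attains its minimum $\lambda$ on $\{u\in H:\gamma(u^2)=1\}$ at some $\eta$. Replacing $\eta$ by $|\eta|$, we may assume $\eta\ge0$. We have $\eta(0)=0$, and hence $\lambda>0$.

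The Euler–Lagrange equation is
$$(\eta'e^{-V})'=-\lambda\eta e^{-V}.$$
Thus $\eta\in C^3$. It is positive on $(0,\infty)$, since an interior zero would be a double zero. Also $\eta'>0$. Otherwise $\eta'\le-ce^{V}$ for some $c>0$ and all large $x$, and $\eta$ would become negative.

*Log-concavity.* The function $w=\eta'/\eta>0$ satisfies $w'=V'w-w^2-\lambda$. Differentiating and using $W'=V'-2w$ gives
$$(w'e^{-W})'=V''we^{-W}\ge0 .$$
Suppose that $w'(x_0)>0$ for some $x_0$. Then $w'e^{-W}\ge c>0$ on $[x_0,\infty)$, and on that interval
$$2\le\frac{w^2}{w'}+\frac{w'}{w^2}\le\frac1c\,\eta'^2e^{-V}+\Big(-\frac1w\Big)'.$$
The integral of the right side over $[x_0,\infty)$ is at most $\lambda/c+1/w(x_0)$, a contradiction. Hence $w'\le0$, and $W''=V''-2w'\ge\kappa$.

*General $d$.* The product of the functions $\eta_i$ satisfies the hypotheses of Theorem 2 with $\lambda=\sum_i\lambda_i$. Since $\gamma$ has Gaussian tails, we may take $\psi=1+d(\cdot,x_0)$, which gives the first bound.

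If $\mu$ is a product, then $\mu_t$ is the product of the one-dimensional conditioned laws $\mu^i_t$. Coupling coordinate by coordinate gives $\mathcal W_1(\mu_t,\alpha)\le\sum_i\mathcal W_1(\mu^i_t,\alpha_i)$, and the second bound follows. ∎
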